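\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\K}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\alt}{\operatorname{alt}}
\renewcommand{\qedsymbol}{$\bullet$}

\begin{document}

\title[Right-symmetric cohomologies and affine maps]
{Cohomologies of right-symmetric algebras\\ and affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a right-symmetric algebra and $M$ an $A$-module.
A short proof is given of Dzhumadil'daev's theorem that the
right-symmetric cochain complex is, in positive degrees, a shifted
Chevalley--Eilenberg complex with coefficients in $\Hom(A,M)$.
The twisted action on $\Hom(A,M)$ is obtained as a quotient of the
ordinary action on affine maps from $A$ to $M$, so its representation
identity needs no verification. There is no restriction on dimension
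or characteristic. The same quotient gives a long exact sequence and
the cohomology of $gl_n$ in the regular module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\K$ be any field. A $\K$-algebra $A$ with product $\circ$ is
\emph{right-symmetric} when the commutator $[a,b]=a\circ b-b\circ a$
satisfies
$$(c\circ a)\circ b-(c\circ b)\circ a=c\circ[a,b],\qquad a,b,c\in A.$$
Matrices form such an algebra, and so do polynomial vector fields with
$u\partial_i\circ v\partial_j=v\partial_j(u)\partial_i$. The commutator
makes $A$ a Lie algebra $A^{lie}$.

Dzhumadil'daev \cite{Dz} studies a cochain complex $C^*_{rsym}(A,M)$
attached to an $A$-module $M$. The main theorem of that theory
\cite[Theorem 3.4]{Dz} identifies the positive part of this complex with
a Chevalley--Eilenberg complex. It gives
$$H^{k+1}_{rsym}(A,M)\cong H^k_{lie}(A,C^1(A,M)),\qquad k>0,$$
and a four-term exact sequence for $k=0$. Here $C^1(A,M)=\Hom(A,M)$
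carries the twisted action
\begin{equation}\label{twist}
(f\circ a)(b)=b\circ f(a)-f(b\circ a)+f(b)\circ a .
\end{equation}

The substance of the theorem is that \eqref{twist} is a representation of
$A^{lie}$; what remains is a comparison of formulas. In \cite{Dz} the
representation identity is expanded into twenty-one terms, which are
cancelled in groups. The identity $d_{rsym}^2=0$ is proved there
separately, by a much longer expansion.

We give a proof with no such expansion. Adjoin a left unit to $A$, and let
$V=\Hom(\K1\oplus A,M)$, the space of affine maps from $A$ to $M$. It is an
$A^{lie}$-module in the ordinary way. The mixed axiom of an $A$-module, read
as it stands, says that the maps $x\mapsto x\circ m$ form a submodule of $V$.
The quotient is $C^1(A,M)$ with the action \eqref{twist}:
$$0\to M^{lie}\to V\to C^1(A,M)\to 0 .$$
The space of $0$-cochains, which has a separate definition in \cite{Dz},
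turns out to be the space of invariants of $V$.

The whole proof consists of Proposition~\ref{quot}, Lemma~\ref{inv} and
Theorem~\ref{main}. It assumes two facts about Lie algebras: linear maps
between two modules form a module, and the Chevalley--Eilenberg complex is a
complex. The rest of the paper contains by-products. We obtain the comparison
with $H^*_{lie}(A,M^{lie})$ as a connecting homomorphism, give a short proof
of the pre-simplicial identities, and express $H^*_{rsym}(gl_n,gl_n)$ through
Lie cohomology in every characteristic.

Before \cite{Dz}, Nijenhuis \cite{Nij} had defined the cohomology of these
algebras as Lie cohomology with coefficients in a space of linear maps; we
rely for this on the accounts in \cite{Boy}, \cite{CL}. The module
$\K1\oplus A$ is the classical affine representation (see \cite{Bur}), and it
occurs in \cite[\S2.5]{Dz} for another purpose. For $M=A$ our quotient is
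$\mathfrak{aff}(A)/A^{lie}$, an instance of the module
$\mathfrak g/\mathfrak h$ in Richardson's deformation theory of subalgebras
\cite{Rich}. The map $F$ and the final comparison of formulas are those of
\cite{Dz}. Our contribution is the quotient description of $C^1(A,M)$ and its
use, which we have not found in the literature. The review \cite{GLST} quotes
the theorem without proof. For approaches through operads and perm algebras
see also \cite{CL}, \cite{DFC}, \cite{Alh}, \cite{KLSX}.

\section{Right-symmetric algebras and modules.}

\subsection{Modules and the affine representation}

A \emph{right module} over a Lie algebra is a vector space with a bilinear
action such that
\begin{equation}\label{right}
(v\cdot a)\cdot b-(v\cdot b)\cdot a=v\cdot[a,b].
\end{equation}
The corresponding left action is $[a,v]=-v\cdot a$. If $P$ and $Q$ are right
modules, then so is $\Hom(P,Q)$, with
\begin{equation}\label{hom}
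(g\cdot a)(x)=g(x)\cdot a-g(x\cdot a).
\end{equation}

Let $A$ be right-symmetric. Put $\breve A=\K1\oplus A$ and $1\circ a=a$. The
action $v\cdot a=v\circ a$ on $\breve A$ satisfies \eqref{right}: for $v\in A$
this is right-symmetry, and for $v=1$ it is the definition of $[a,b]$. The
action is faithful, so the commutator is a Lie bracket, and $\breve A$ is a
right $A^{lie}$-module.

An \emph{$A$-module} is a vector space $M$ with bilinear products $m\circ a$
and $a\circ m$ subject to
\begin{gather}
(m\circ a)\circ b-(m\circ b)\circ a=m\circ[a,b],\tag{MAA}\\
(b\circ m)\circ a-(b\circ a)\circ m=b\circ[m,a],\tag{AAM}
\end{gather}
where $[m,a]=m\circ a-a\circ m$. Axiom (MAA) says that $m\circ a$ is a right
action of $A^{lie}$. By \eqref{hom}, therefore,
$$V=\Hom(\breve A,M),\qquad (g\cdot a)(x)=g(x)\circ a-g(x\circ a),$$
is a right $A^{lie}$-module. We write $M^{lie}$ for $M$ with the operation
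$(m,a)\mapsto[m,a]$.

\subsection{The quotient module $C^1(A,M)$}

Regard $C^1(A,M)=\Hom(A,M)$ as the subspace of maps in $V$ that vanish at $1$.
Define $\lambda:M\to V$ and $\pi:V\to C^1(A,M)$ by
$$\lambda_m(1)=m,\qquad \lambda_m(b)=b\circ m\quad(b\in A),\qquad
\pi(g)=g-\lambda_{g(1)}.$$
Then $\lambda$ is injective, and $\pi$ is the linear projection onto
$C^1(A,M)$ with kernel $\lambda(M)$.

\begin{prp}\label{quot}
The space $M^{lie}$ and the space $C^1(A,M)$ with the action \eqref{twist} are
right $A^{lie}$-modules, and
\begin{equation}\label{ses}
0\longrightarrow M^{lie}\stackrel{\lambda}{\longrightarrow}V
\stackrel{\pi}{\longrightarrow}C^1(A,M)\longrightarrow0
\end{equation}
is an exact sequence of modules.
\end{prp}

\begin{proof}
We have $\lambda_m\cdot a=\lambda_{[m,a]}$: at $b\in A$ this is (AAM), and at
$1$ it is the definition of $[m,a]$. So $\lambda(M)$ is a submodule isomorphic
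to $M^{lie}$, and $C^1(A,M)\cong V/\lambda(M)$ is a module under
$f\mapsto\pi(f\cdot a)$. Since $(f\cdot a)(1)=-f(a)$,
\begin{equation}\label{key}
\pi(f\cdot a)=f\cdot a+\lambda_{f(a)}=f\circ a.
\end{equation}
Thus the quotient action is \eqref{twist}.
\end{proof}

Let
$$M^{l.ass}=\{m\in M:\ (m\circ b)\circ a=m\circ(b\circ a)
\text{ for all }a,b\in A\}.$$

\begin{lm}\label{inv}
The invariants of $V$ are the maps $g_m$, $m\in M^{l.ass}$, where $g_m(1)=m$
and $g_m(a)=m\circ a$.
\end{lm}

\begin{proof}
Invariance of $g$ means $g(x\circ a)=g(x)\circ a$. For $x=1$ this says that
$g=g_m$ with $m=g(1)$. For $x\in A$ it then says that $m\in M^{l.ass}$.
\end{proof}

\section{Cohomologies of right-symmetric algebras.}

\subsection{Two cochain complexes}

We recall the definitions of \cite{Dz}, without assuming any of their
properties. Put
$$C^0_{rsym}(A,M)=M^{l.ass},\qquad
C^{k+1}_{rsym}(A,M)=\Hom(A\otimes\wedge^kA,M),\quad k\ge0.$$
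In degree $0$ let $d_{rsym}m(a)=a\circ m-m\circ a$. On $C^{k+1}_{rsym}(A,M)$
let $d_{rsym}=-\sum_{i=1}^{k+1}(-1)^iD_i$, where
\begin{equation}\label{Di}
\begin{split}
D_i\psi(a_0,\dots,a_{k+1})={}&
 a_0\circ\psi(a_i,a_1,\dots,\hat a_i,\dots)
 -\psi(a_0\circ a_i,a_1,\dots,\hat a_i,\dots)\\
&+\psi(a_0,a_1,\dots,\hat a_i,\dots)\circ a_i\\
&+\sum_{j>i}\psi(a_0,a_1,\dots,\hat a_i,\dots,[a_i,a_j],\dots).
\end{split}
\end{equation}
A hat marks an omitted argument, and $[a_i,a_j]$ stands in the place of $a_j$.
For $x\in A$ let
\begin{equation}\label{act}
\begin{split}
(\psi\circ x)(a_0,\dots,a_k)={}&
 a_0\circ\psi(x,a_1,\dots,a_k)-\psi(a_0\circ x,a_1,\dots,a_k)\\
&+\psi(a_0,a_1,\dots,a_k)\circ x\\
&+\sum_{j=1}^k\psi(a_0,a_1,\dots,[x,a_j],\dots,a_k).
\end{split}
\end{equation}

For a right $A^{lie}$-module $Q$, the Chevalley--Eilenberg complex \cite{CE}
consists of the spaces $C^k_{lie}(A,Q)=\Hom(\wedge^kA,Q)$. In terms of right
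actions, its differential and its standard module structure are
\begin{equation}\label{dlie}
\begin{split}
d_{lie}\phi(a_1,\dots,a_{k+1})=\sum_{i=1}^{k+1}(-1)^i\Bigl\{
&\phi(a_1,\dots,\hat a_i,\dots)\cdot a_i\\
&+\sum_{j>i}\phi(a_1,\dots,\hat a_i,\dots,[a_i,a_j],\dots)\Bigr\},
\end{split}
\end{equation}
\begin{equation}\label{actlie}
(\phi\cdot x)(a_1,\dots,a_k)=\phi(a_1,\dots,a_k)\cdot x
+\sum_{j=1}^k\phi(a_1,\dots,[x,a_j],\dots,a_k).
\end{equation}
For $Q=C^1(A,M)$ the action on $Q$ is always \eqref{twist}. In both theories
$Z^*$ denotes cocycles and $H^*$ denotes cohomology.

\subsection{Reduction to Chevalley--Eilenberg cohomologies}

\begin{thm}[Dzhumadil'daev]\label{main}
For every right-symmetric algebra $A$ and every $A$-module $M$, the pair
$(C^*_{rsym}(A,M),d_{rsym})$ is a cochain complex. The maps
$$F:C^k_{lie}(A,C^1(A,M))\to C^{k+1}_{rsym}(A,M),\qquad k\ge0,$$
$$F\phi(a_0,a_1,\dots,a_k)=(-1)^k\phi(a_1,\dots,a_k)(a_0),$$
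are isomorphisms of $A^{lie}$-modules, and $Fd_{lie}=d_{rsym}F$. Hence
\begin{equation}\label{iso}
H^{k+1}_{rsym}(A,M)\cong H^k_{lie}(A,C^1(A,M)),\qquad k>0,
\end{equation}
and there is an exact sequence
\begin{multline}\label{four}
0\to Z^0_{rsym}(A,M)\to C^0_{rsym}(A,M)\\
\to H^0_{lie}(A,C^1(A,M))\to H^1_{rsym}(A,M)\to0 .
\end{multline}
\end{thm}

\begin{proof}
The complex $C^*_{lie}(A,C^1(A,M))$ exists by Proposition~\ref{quot}. The rule
$\psi(a_0,\dots,a_k)=\phi(a_1,\dots,a_k)(a_0)$ is a bijection
$\phi\leftrightarrow\psi$ between the source and the target of $F$. By
\eqref{twist}, the value of \eqref{actlie} at $a_0$ is \eqref{act}, and the
value at $a_0$ of the expression in braces in \eqref{dlie} is \eqref{Di}. Thus
$$\phi\cdot x\leftrightarrow\psi\circ x,\qquad
d_{lie}\phi\leftrightarrow-d_{rsym}\psi .$$
So \eqref{act} is a module structure, $F$ is an isomorphism of modules, and
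$Fd_{lie}=d_{rsym}F$. It follows that in positive degrees $d_{rsym}$ sends
cochains to cochains and has square zero. We also obtain \eqref{iso} and
$$Z^1_{rsym}(A,M)=H^0_{lie}(A,C^1(A,M)).$$

For $m\in C^0_{rsym}(A,M)$ we have $d_{rsym}m=-\pi(g_m)$. This is invariant by
Lemma~\ref{inv}, so it lies in $Z^1_{rsym}(A,M)$. Hence $d_{rsym}^2=0$ in
degree $0$ too, and \eqref{four} is the definition of $Z^0_{rsym}$ and
$H^1_{rsym}$.
\end{proof}

\noindent{\bf Remark.} In \cite{Dz} the map $F$ has the constant sign $-1$ in
place of $(-1)^k$. That version intertwines $d_{rsym}$ with $-d_{lie}$; nothing
else changes. The left actions $\varrho(x)$ and $\rho_{lie}(x)$ used there are
the negatives of \eqref{actlie} and \eqref{act}. The term $f(a\circ b)$ in the
statement of \cite[Proposition 2.1]{Dz} is a misprint for $f(b\circ a)$, which
is what its proof uses.

\subsection{Long exact sequence}

For $n\ge1$ define $\alt:C^n_{rsym}(A,M)\to C^n_{lie}(A,M^{lie})$ by
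$$\alt\psi(a_1,\dots,a_n)=
\sum_{i=1}^n(-1)^{i+1}\psi(a_i,a_1,\dots,\hat a_i,\dots,a_n).$$
Up to sign this is the map of \cite[Theorem 3.5]{Dz}, where its compatibility
with the differentials takes one more expansion. It is in fact the connecting
map of \eqref{ses}.

\begin{thm}
The map $\alt$ commutes with the differentials, and there is an exact sequence
\begin{multline*}
0\to H^1_{rsym}(A,M)\stackrel{\alt}{\to}H^1_{lie}(A,M^{lie})
\to H^1_{lie}(A,V)\\
\to H^2_{rsym}(A,M)\stackrel{\alt}{\to}H^2_{lie}(A,M^{lie})
\to H^2_{lie}(A,V)\to\cdots
\end{multline*}
\end{thm}

\begin{proof}
Regard $\phi\in C^k_{lie}(A,C^1(A,M))$ as a cochain with values in $V$, and let
$d_V$ be the differential of $C^*_{lie}(A,V)$. By \eqref{key} and \eqref{dlie},
$$d_V\phi=d_{lie}\phi+(-1)^k\lambda(\alt F\phi).$$
Apply $d_V$ to this formula, and use the same formula for $d_{lie}\phi$. This
gives $\alt Fd_{lie}\phi=d_{lie}\alt F\phi$, which is the first claim. The
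formula also shows that the connecting map of \eqref{ses} is induced by
$(-1)^k\alt F$. Now substitute \eqref{iso} in the long exact sequence of
\eqref{ses}. By Lemma~\ref{inv}, the cokernel of
$H^0_{lie}(A,V)\to H^0_{lie}(A,C^1(A,M))$ is $H^1_{rsym}(A,M)$, which gives the
first term.
\end{proof}

\subsection{Pre-simplicial identities}

In \cite[Theorem 3.1]{Dz} the equality $d_{rsym}^2=0$ is deduced from finer
relations between the operators $D_i$. We did not need them, but they also
follow from Proposition~\ref{quot}. A single $D_i$ need not preserve
alternation, so we work on the space $T^k$ of all multilinear maps
$\psi(a_0,\dots,a_k)$ with values in $M$.

\begin{prp}
On $T^k$ one has $D_jD_i=D_iD_{j-1}$ for $1\le i<j\le k+2$.
\end{prp}

\begin{proof}
Write $\psi(a)$ for the map obtained by putting $a_1=a$. This identifies
$T^{k+1}$ with $\Hom(A^{lie},T^k)$. Starting from $T^0=C^1(A,M)$, rule
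\eqref{hom} makes each $T^k$ a right module, with action \eqref{act}.
Definition \eqref{Di} reads (compare \cite[Proposition 3.2]{Dz})
$$(D_1\psi)(a)=\psi\circ a,\qquad (D_{i+1}\psi)(a)=D_i(\psi(a)).$$
The map $D_1$ is a module homomorphism, because
$$((D_1\psi)\circ x)(a)=(\psi\circ a)\circ x-\psi\circ[a,x]
=(\psi\circ x)\circ a.$$
By the recursion, every $D_i$ is a module homomorphism. Hence
$$(D_jD_1\psi)(a)=D_{j-1}(\psi\circ a)=(D_{j-1}\psi)\circ a
=(D_1D_{j-1}\psi)(a).$$
This is the case $i=1$. For $i>1$, evaluation at $a$ reduces the case $(i,j)$
for $\psi$ to the case $(i-1,j-1)$ for $\psi(a)$.
\end{proof}

\section{Calculation for $gl_n^{rsym}$.}

Let $A=M=gl_n$ with the matrix product, and let $e$ be the identity matrix.
Sequence \eqref{ses} determines the module $C^1(A,A)$ completely. The
characteristic $0$ part of the next statement is due to Dzhumadil'daev
\cite[Theorem 5.11]{Dz}.

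\begin{thm}
Over any field, for $k>0$,
$$H^{k+1}_{rsym}(gl_n,gl_n)\cong(gl_n/\K e)\otimes H^k_{lie}(gl_n,gl_n),$$
with adjoint coefficients on the right. In characteristic $0$ this space is
$sl_n\otimes H^k_{lie}(gl_n,\K)$, and $u\otimes[\omega]$ is represented, up to
sign, by the cocycle $[u,a_0]\,\omega(a_1,\dots,a_k)$.
\end{thm}

\begin{proof}
The element $z=1-e$ of $\breve A$ is invariant, so $\breve A=A\oplus\K z$ as a
module. Hence $V=\Hom(A,A)\oplus R$, where $R=\Hom(\K z,A)$ is $A$ under right
multiplication. Since $\lambda_m(z)=0$, the image of $\lambda$ lies in the first
summand.

Identify $A\otimes A$ with that summand by sending $u\otimes m$ to the map
$x\mapsto uxm$; matrix units show that this is a bijection. Then
$(u\otimes m)\cdot a=u\otimes[m,a]$ and $\lambda_m=e\otimes m$. By \eqref{ses},
$$C^1(A,A)\cong\bigl((A/\K e)\otimes A^{lie}\bigr)\oplus R,$$
with trivial action on $A/\K e$. By \eqref{actlie}, $e$ acts on
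$C^*_{lie}(A,R)$ as the identity. A Lie algebra acts trivially on its own
cohomology \cite{CE}, so $H^*_{lie}(A,R)=0$. The first claim now follows from
\eqref{iso}.

In characteristic $0$ we have $A^{lie}=\K e\oplus sl_n$. In this characteristic,
a finite-dimensional reductive Lie algebra has zero cohomology in every
finite-dimensional semisimple module without nonzero invariants
\cite[Theorem 10]{HS}. So $H^*_{lie}(gl_n,sl_n)=0$, and only the trivial summand
$(A/\K e)\otimes\K e$ contributes. Finally, $\pi(u\otimes e)(a)=[u,a]$, which
gives the stated representatives.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alh} H. Alhussein, \emph{A new approach to defining cochain complexes
for dendriform and pre-Lie algebras}, arXiv:2509.18628.

\bibitem{Bur} D. Burde, \emph{Left-symmetric algebras, or pre-Lie algebras in
geometry and physics}, Cent. Eur. J. Math. {\bf 4} (2006), 323--357;
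arXiv:math-ph/0509016.

\bibitem{CL} F. Chapoton, M. Livernet, \emph{Pre-Lie algebras and the rooted
trees operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408;
arXiv:math/0002069.

\bibitem{CE} C. Chevalley, S. Eilenberg, \emph{Cohomology theory of Lie groups
and Lie algebras}, Trans. Amer. Math. Soc. {\bf 63} (1948), 85--124.

\bibitem{DFC} V. Dotsenko, O. Flynn-Connolly, \emph{Three Schur functors
related to pre-Lie algebras}, arXiv:2001.00780.

\bibitem{Dz} A. Dzhumadil'daev, \emph{Cohomologies and deformations of
right-symmetric algebras}, J. Math. Sci. {\bf 93} (1999), 836--876;
arXiv:math/9807065. Statement numbers refer to the arXiv version.

\bibitem{GLST} A. Guan, A. Lazarev, Y. Sheng, R. Tang, \emph{Review of
deformation theory I: Concrete formulas for deformations of algebraic
structures}, arXiv:1911.04611.

\bibitem{HS} G. Hochschild, J.-P. Serre, \emph{Cohomology of Lie algebras},
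Ann. of Math. (2) {\bf 57} (1953), 591--603.

\bibitem{KLSX} P. Kolesnikov, Y. Li, Y. Sheng, N. Xu, \emph{Cohomology theory
of Novikov algebras and applications}, arXiv:2609.06304.

\bibitem{Boy} M. Nguiffo Boyom, \emph{The cohomology of Koszul--Vinberg
algebras}, Pacific J. Math. {\bf 225} (2006), 119--153; arXiv:math/0202259.

\bibitem{Nij} A. Nijenhuis, \emph{Sur une classe de propri\'et\'es communes \`a
quelques types diff\'erents d'alg\`ebres}, Enseignement Math. (2) {\bf 14}
(1968), 225--277.

\bibitem{Rich} R. W. Richardson, \emph{Deformations of subalgebras of Lie
algebras}, J. Differential Geometry {\bf 3} (1969), 289--308.

\end{thebibliography}

\end{document}
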